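\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lema}{Lemma}[section]
\newtheorem{Prop}[Lema]{Proposition}
\newtheorem{Theo}{Theorem}
\renewcommand{\theTheo}{\Alph{Theo}}
\newtheorem{Coro}[Theo]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\mathrm{FP}_{2}(\mathbb{F}_{2})}
\newcommand{\AC}{A/\langle\!\langle C\rangle\!\rangle}
\newcommand{\e}{\varepsilon}

\title{Local-to-global rigidity fails for torsion-free hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Cayley graph $X$ of a torsion-free, one-ended hyperbolic group such that, for every $R$, some finite vertex-transitive graph has the same balls of radius $R$ as $X$ and is not covered by $X$. Almost every right-angled Artin group has such a Cayley graph too. Thus the question of Benjamini and Georgakopoulos on local-to-global rigidity has a negative answer in both classes. The proof uses a way of twisting Cayley graphs of amalgamated products, which we develop here.
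\end{abstract}

\section*{Introduction}

Throughout this work graphs are simple and locally finite, and they are connected unless we say otherwise. Let $X$ be a vertex-transitive graph. A graph $Y$ is \textit{$R$-locally} $X$ if each of its balls of radius $R$ is isomorphic, as a rooted induced subgraph, to the ball of radius $R$ in $X$. The graph $X$ is \textit{local-to-global rigid} (LG-rigid) if, for some $R$, it covers every graph that is $R$-locally $X$.

Benjamini and Georgakopoulos (see \cite{Ben}, \cite{Geo}) asked whether Cayley graphs of finitely presented groups are LG-rigid. In \cite{BE} Benjamini and Ellis proved this for the standard Cayley graph of $\Z^{d}$, and in \cite{Geo} Georgakopoulos proved it for one-ended planar vertex-transitive graphs.

Subsequently, de la Salle and Tessera (see \cite{ST1}) proved LG-rigidity for all Cayley graphs of virtually free groups, of torsion-free groups of polynomial growth, and of torsion-free irreducible lattices in connected semisimple real Lie groups with finite centre. They also gave the first counterexamples, which include Cayley graphs of $F_{2}\times F_{2}\times\Z/2$ and $\mathrm{SL}_{4}(\Z)$. Their construction needs a normal subgroup of order two.

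Torsion-free counterexamples appeared in \cite{ST2}. They are cocompact lattices in $\mathrm{PGL}_{n}(\mathbb{F}_{p}((T)))$ with $n\geq 3$, and they come from approximating a local field of positive characteristic by fields of characteristic zero. Afterwards, Escalier proved in \cite{Esc} that in characteristic zero the torsion-free lattices of $\mathrm{SL}_{n}$, $n\neq 3$, have only LG-rigid Cayley graphs. To our knowledge the question remained open for torsion-free hyperbolic groups and for right-angled Artin groups. Our main result answers it for the first class.

\begin{Theo}\label{ThA}
There exist a torsion-free, one-ended hyperbolic group $\Gamma$ and a Cayley graph $X$ of $\Gamma$ with the following property:
\begin{itemize}
\item[$(*)$] for every $R$ there is a finite vertex-transitive graph that is $R$-locally $X$ and is not covered by $X$.
\end{itemize}
In particular, $X$ is not LG-rigid.
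\end{Theo}

Note that the graphs in $(*)$ cannot be Cayley graphs when $R$ is large, since Cayley graphs of finitely presented groups are LG-rigid among Cayley graphs (see \cite{ST1}).

We deduce Theorem \ref{ThA} from a criterion for amalgamated products. Recall that a finitely generated group is of type $\FP$ if and only if the mod $2$ cycle space of one (equivalently, each) of its Cayley graphs is spanned by cycles of bounded length.

\begin{Theo}\label{ThB}
Let $\Gamma=H*_{C}A$ be finitely presented, where $H$ and $A$ are infinite and finitely generated. Suppose that $A$ has an automorphism $\sigma$ of order two that fixes $C$ pointwise and acts nontrivially on $\AC$. Let also $\pi:H\to Q$ be a homomorphism with $\pi(C)=1$, and $P<H$ be a subgroup such that $P\cap\ker\pi$ is finitely generated.
\begin{enumerate}
\item If $\pi(P)$ has a finitely generated subgroup that is not of type $\FP$, then $\Gamma$ has a Cayley graph that is not LG-rigid.
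\item If $\pi(P)=Q=F_{2}\times F_{2}$ and $\Gamma$ is residually finite, then $\Gamma$ has a Cayley graph satisfying $(*)$.
\end{enumerate}
\end{Theo}

For the second class we obtain the following corollary. Its hypothesis holds for a proportion tending to $1$ of the graphs on $n$ vertices, and the smallest group it applies to is $(F_{2}\times F_{2})*\Z$.

\begin{Coro}\label{CorC}
Let $\Delta$ be a finite, possibly disconnected graph that has the disjoint union of a $4$-cycle and a vertex as an induced subgraph. Then the right-angled Artin group of $\Delta$ has a Cayley graph satisfying $(*)$.
\end{Coro}

Two ideas in the proof are due to de la Salle and Tessera \cite{ST1}: twisting by mod $2$ classes along a subgroup that is not finitely presented, and recognising edges by counting triangles. In their work the twist exchanges the two elements of a coset of a central subgroup. Nothing like this is available here, since the automorphism group of a Cayley graph of an infinite torsion-free group has no nontrivial compact normal subgroup (see \cite{ST1}). We use instead permutations of $\Gamma$ that apply $\sigma$ to selected syllables of a word.

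In Section \ref{Sec1} we construct the twisted graphs and compare them with $X$. In Section \ref{Sec2} we give explicit periodic twists for $F_{2}\times F_{2}$. In Section \ref{Sec3} we prove the results above, and finish with the following application.

\begin{Coro}\label{CorD}
There is a torsion-free group $H$ such that every Cayley graph of $H$ is LG-rigid, while $H*\Z$ has a Cayley graph that is not. Hence the class of groups all of whose Cayley graphs are LG-rigid is not closed under free products.
\end{Coro}

\section{Coverings and twisted Cayley graphs}\label{Sec1}

A \textit{covering} $p:X\to Y$ is an edge-preserving map that sends the neighbours of each vertex $x$ bijectively onto the neighbours of $p(x)$. A graph is \textit{$L$-simply connected} if attaching a disc to each cycle of length at most $L$ gives a simply connected complex. We need the following standard fact.

\begin{Lema}[cf. Sections 2 and 3 in \cite{ST1}]\label{Cover}
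Let $X$ and $Z$ be $L$-simply connected graphs, with $X$ vertex-transitive, and let $Y$ be $L$-locally $X$. Suppose there is a covering $Z\to Y$ that is injective on balls of radius $L$. If $X$ covers $Y$, then $X$ is isomorphic to $Z$.
\end{Lema}
\begin{proof}
A covering $X\to Y$ maps each ball of radius $L$ onto a ball of radius $L$. These have the same cardinality, so this covering is also injective on such balls. For both coverings, then, cycles of length at most $L$ project to cycles and lift to cycles of the same length. Hence both extend to coverings of the associated $2$-complexes. These are universal coverings, so they are isomorphic.
\end{proof}

\subsection{The graphs $X_{\e}$}

For the rest of this section $\Gamma$, $\sigma$, $\pi$ and $P$ are as in Theorem \ref{ThB}. We extend $\pi$ to $\Gamma$ by setting $\pi(A)=1$. Choose $a_{0}\in A$ such that $a_{0}$ and $a_{1}=\sigma(a_{0})$ have different images in $\AC$. Neither of them lies in $C$. The subindex of $a_{i}$ is read modulo $2$.

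Let $K$ be a nontrivial finitely generated subgroup of $\pi(P)$, and $U\subset K\setminus\{1\}$ be a finite symmetric generating set of $K$. Let $\Lambda$ be the possibly disconnected graph with vertex set $Q$ and edges $\{q,qu\}$, $u\in U$. Its component through $1$ is the Cayley graph of $K$.

A \textit{twist} is a function $\e$ from the edges of $\Lambda$ to $\Z/2$. The \textit{weight} of a path is the sum of $\e$ over its edges. We say $\e$ is \textit{$n$-flat} if all closed paths of length at most $n$ have weight $0$, and \textit{essential} if some closed path based at $1$ has weight $1$. For $\theta:Q\to\Z/2$ we denote by $d\theta$ the twist $\{q,q'\}\mapsto\theta(q)+\theta(q')$. For $q\in Q$ we write $\e^{q}(e)=\e(qe)$ and $\theta^{q}(q')=\theta(qq')$.

Choose a lift $\tilde{u}\in P$ of each $u\in U$, and fix one of these lifts, $t_{0}$. Let $T$ consist of the lifts $\tilde{u}$, the elements $t_{0}z$ with $z$ in a finite generating set of $P\cap\ker\pi$, and the inverses of all of these. Then $\pi(T)=U$, so $T\subset H\setminus C$.

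Now fix finite generating sets of $H$ and $A$, the second being $\sigma$-invariant and containing $a_{0}^{-1}a_{1}$. Put $r=4|T|+2$, and let $S_{0}$ be the union of the balls of radius $2r$ about $1$ in $H$ and in $A$, with $1$ removed. Let $d_{0}$ be the word metric of $\Gamma$ with respect to $S_{0}$.

For a twist $\e$, we define $X_{\e}$ as the graph with vertex set $\Gamma$ and two kinds of edges:
\begin{itemize}
\item the \textit{short} edges $\{x,xs\}$, for $x\in\Gamma$ and $s\in S_{0}$;
\item the \textit{long} edges $\{xa_{i},\,xta_{j}\}$, for $x\in\Gamma$, $t\in T$ and $i+j=\e(\{\pi(x),\pi(xt)\})$.
\end{itemize}
The word $a_{i}^{-1}ta_{j}$ is reduced and has three syllables. Hence the ends of a long edge are at $d_{0}$-distance at least $3$, and no edge is of both kinds. There is also a constant $\kappa$, independent of $\e$, such that the ends of every edge are at $d_{0}$-distance at most $\kappa$.

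For $\e=0$ we obtain the Cayley graph of $\Gamma$ with respect to $S_{0}\cup S_{1}$, where
$$S_{1}=\{a_{i}^{-1}ta_{i}: t\in T,\ i\in\Z/2\}.$$
We denote this Cayley graph by $X$.

Since $\Gamma$ is finitely presented, the graph of short edges is $L$-simply connected for some $L$, which we take greater than $\kappa$. Each long edge forms a cycle with at most $\kappa$ short edges. Therefore \textbf{every} $X_{\e}$ is $L$-simply connected.

\subsection{Isomorphisms between twisted graphs}

We identify $\gamma\in\Gamma$ with the permutation $x\mapsto\gamma x$. By the definition of the edges, it is an isomorphism
\begin{equation}\label{Transl}
\gamma:X_{\e^{q}}\to X_{\e},\qquad q=\pi(\gamma).
\end{equation}
The next lemma gives a second family of isomorphisms.

\begin{Lema}\label{Phi}
For each $\theta:Q\to\Z/2$ there is a unique map $\Phi_{\theta}:\Gamma\to\Gamma$ such that $\Phi_{\theta}(1)=1$ and
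\begin{equation}\label{Rule}
\Phi_{\theta}(xh)=\Phi_{\theta}(x)h,\qquad \Phi_{\theta}(xa)=\Phi_{\theta}(x)\,\sigma^{\theta(\pi(x))}(a)
\end{equation}
for all $x\in\Gamma$, $h\in H$ and $a\in A$. Moreover:
\begin{enumerate}
\item $\Phi_{\theta}\circ\Phi_{\theta'}=\Phi_{\theta+\theta'}$, and $\Phi_{0}$ is the identity.
\item $\Phi_{\theta}(\gamma x)=\Phi_{\theta}(\gamma)\,\Phi_{\theta^{q}}(x)$, where $q=\pi(\gamma)$.
\item For every twist $\e$, the map $\Phi_{\theta}$ is an isomorphism $X_{\e}\to X_{\e+d\theta}$ preserving the kind of each edge.
\end{enumerate}
\end{Lema}
\begin{proof}
Uniqueness holds because $H$ and $A$ generate $\Gamma$. For existence, put
$$x*h=xh,\qquad x*a=x\,\sigma^{\theta(\pi(x))}(a).$$
As $\pi$ is constant on each coset $xA$, these formulas define right actions of $H$ and $A$ on the set $\Gamma$. They agree on $C$, so they extend to a right action of $\Gamma$, which satisfies $\pi(x*y)=\pi(x)\pi(y)$. Then $\Phi_{\theta}(x)=1*x$ satisfies $\pi\circ\Phi_{\theta}=\pi$ and (\ref{Rule}).

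The map $\Phi_{\theta}\circ\Phi_{\theta'}$ fixes $1$ and satisfies (\ref{Rule}) for $\theta+\theta'$. The map $x\mapsto\Phi_{\theta}(\gamma)^{-1}\Phi_{\theta}(\gamma x)$ fixes $1$ and satisfies (\ref{Rule}) for $\theta^{q}$. So the first two statements follow from uniqueness. In particular $\Phi_{\theta}$ is its own inverse.

The chosen ball of $A$ is $\sigma$-invariant, hence $\Phi_{\theta}$ sends short edges to short edges. Writing $x'=\Phi_{\theta}(x)$, it sends the long edge $\{xa_{i},xta_{j}\}$ of $X_{\e}$ to
$$\{x'a_{i+\theta(\pi(x))},\ x'ta_{j+\theta(\pi(xt))}\}.$$
Since $\pi(x')=\pi(x)$, this is a long edge of $X_{\e+d\theta}$. The same argument applies to the inverse, which proves the third statement.
\end{proof}

Let $n(R)$ be the cardinality of a $d_{0}$-ball of radius $\kappa R$.

\begin{Lema}\label{Local}
Suppose $\e$ is $n(R)$-flat. For every $x\in\Gamma$ there exists $\theta$ such that the balls of radius $R$ about $x$ in $X_{\e}$ and in $X_{d\theta}$ are equal. In particular, $X_{\e}$ is $R$-locally $X$.
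\end{Lema}
\begin{proof}
Let $W$ be the $d_{0}$-ball of radius $\kappa R$ about $x$. The subgraph of $\Lambda$ induced on $\pi(W)$ has at most $n(R)$ vertices, so all its cycles have weight $0$. Thus $\e$ agrees on it with some $d\theta$.

Whether two vertices $y,y'$ span a long edge depends on the twist only through its value on $\{\pi(y),\pi(y')\}$. Hence $X_{\e}$ and $X_{d\theta}$ have the same edges inside $W$. In either graph, all paths of length at most $R$ from $x$ stay in $W$, so the two balls are equal. Finally, $\Phi_{\theta}$ is an isomorphism $X_{d\theta}\to X$.
\end{proof}

\subsection{Distinguishing $X_{\e}$ from $X$}

We first show that the kind of an edge can be read from the graph.

\begin{Lema}\label{Triangles}
An edge of $X_{\e}$ is long if and only if it lies in at most $4|T|$ triangles.
\end{Lema}
\begin{proof}
A vertex can be written as $xa_{i}$ in two ways, so it meets at most $2|T|$ long edges. The ends of a long edge are at $d_{0}$-distance at least $3$, so a common neighbour is joined to one of them by a long edge. Thus there are at most $4|T|$ common neighbours.

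Now consider a short edge $\{x,xs\}$, with $s$ in the ball $B$ of radius $2r$ of one of the factors. If $s$ has length at most $r$ in that factor, then $B\cap sB$ contains the ball of radius $r$. Otherwise it contains the vertices of a geodesic from $1$ to $s$. As the factor is infinite, in both cases $|B\cap sB|\geq r+1$. So the edge lies in at least $r-1=4|T|+1$ triangles.
\end{proof}

A \textit{long path} is a path all of whose edges are long. In $X$, two vertices $x,y$ are joined by a long path if and only if $x^{-1}y\in\langle S_{1}\rangle$. Since $S_{0}$ is finite, there is an integer $D\geq 1$ for which $X$ has the following property:
\begin{itemize}
\item[$(\dagger)$] if the ends of a short edge are joined by a long path, then they are joined by a long path of length at most $D$.
\end{itemize}

\begin{Prop}\label{Different}
If $\e$ is essential and $n(D)$-flat, then $X_{\e}$ is not isomorphic to $X$.
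\end{Prop}
\begin{proof}
Take a closed path of weight $1$ in $\Lambda$ based at $1$, and lift it to a sequence in $P$ that starts at $1$ and has steps in $T$. This sequence ends in $P\cap\ker\pi$. Each chosen generator $z$ of this group is a product $t_{0}^{-1}(t_{0}z)$ of two elements of $T$. These two steps project to one edge of $\Lambda$ crossed twice, so they contribute weight $0$; the same holds for $z^{-1}$.

We can therefore extend the sequence to $1=x_{0},x_{1},\ldots,x_{\ell}=1$, with steps in $T$ and with projection of weight $1$. Let $i_{k}$ be the weight of the first $k$ steps. Then the vertices $x_{k}a_{i_{k}}$ form a long path in $X_{\e}$ from $a_{0}$ to $a_{1}$.

Suppose $X_{\e}$ is isomorphic to $X$. By Lemma \ref{Triangles} it satisfies $(\dagger)$. Since $\{a_{0},a_{1}\}$ is a short edge, its ends are joined by a long path of length at most $D$. By Lemma \ref{Local} this is also a long path in $X_{d\theta}$ for some $\theta$. The map $\Phi_{\theta}$ preserves the set $\{a_{0},a_{1}\}$, so $a_{0}$ and $a_{1}$ are joined by a long path in $X$. That is, $a_{0}^{-1}a_{1}\in\langle S_{1}\rangle$.

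However, the homomorphism $\Gamma\to\AC$ that kills $H$ and is the quotient map on $A$ kills $S_{1}$, and it does not kill $a_{0}^{-1}a_{1}$. This is a contradiction.
\end{proof}

\section{Twists for a product of free groups}\label{Sec2}

In this section $F$ is the free group on $\alpha$ and $\beta$, $Q=F\times F$, and
$$U=\{(\alpha,\alpha)^{\pm 1},\ (\beta,1)^{\pm 1},\ (1,\beta)^{\pm 1}\}.$$
The group $K=\langle U\rangle$ is the classical example of a finitely generated subgroup of $F\times F$ that is not finitely presented (a Stallings--Bieri group). The fact that such a group has infinite second cohomology mod $2$ is proved in Sikorav's appendix to \cite{ST1}. To obtain finite vertex-transitive graphs we need twists that come from finite quotients of $Q$, so we construct them directly.

Fix $m\geq 1$. For $g\in F$, let $h(g)\in\Z/2m$ be the exponent sum of $\alpha$ in $g$. For $j\in\Z/2m$, let $\lambda_{j}(g)\in\Z/2$ count the letters $\beta^{\pm 1}$ of $g$ whose preceding prefix $g'$ has $h(g')=j$. Then
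\begin{equation}\label{Lamp}
\lambda_{j}(g_{0}g)=\lambda_{j}(g_{0})+\lambda_{j-h(g_{0})}(g).
\end{equation}
Thus $g\mapsto((\lambda_{j}(g))_{j},h(g))$ is a homomorphism to the finite wreath product $\Z/2\wr\Z/2m$. Let $Q_{m}$ be the product of two copies of its kernel, a normal subgroup of finite index in $Q$. We call $\theta:Q\to\Z/2$ \textit{periodic} if it factors through $Q/Q_{m}$.

We call \textit{vertical} the edges of $\Lambda$ of the form $\{(g,g'),(g,g'\beta)\}$. Let $\e_{m}$ be the twist with value $\lambda_{h(g)+m}(g)$ on this vertical edge, and with value $0$ on all non-vertical edges.

\begin{Lema}\label{Twists}
The twist $\e_{m}$ is essential and $(m-1)$-flat. For every $q\in Q$ there is a periodic $\theta$ with $\e_{m}^{q}=\e_{m}+d\theta$, and $\e_{m}^{q}=\e_{m}$ if $q\in Q_{m}$.
\end{Lema}
\begin{proof}
For $\mu:\Z/2m\to\Z/2$, consider the periodic function
$$\theta_{\mu}(g,g')=\sum_{j\in\Z/2m}\mu\big(j+h(g)-h(g')\big)\,\lambda_{j}(g').$$
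A non-vertical edge changes neither $h(g)-h(g')$ nor any $\lambda_{j}(g')$. A vertical edge changes only $\lambda_{h(g')}(g')$. Hence $d\theta_{\mu}$ vanishes on non-vertical edges, and equals $\mu(h(g))$ on a vertical edge with first coordinate $g$.

Along a closed path of length less than $m$, the values of $h(g)$ lie in a set $J$ of at most $m$ consecutive residues, and $J\cap(J+m)=\emptyset$. The value $\lambda_{j}(g)$ can change along the path only if $j\in J$. So for $j\in J$ the value $\lambda_{j+m}(g)$ is a constant $\mu(j)$; put $\mu=0$ outside $J$. Then $\e_{m}=d\theta_{\mu}$ on the path, which therefore has weight $0$. This proves flatness.

The word $w=(\alpha,\alpha)^{m}(\beta,1)(\alpha,\alpha)^{-m}$ represents $(\alpha^{m}\beta\alpha^{-m},1)$. Hence $w\,(1,\beta)\,w^{-1}(1,\beta)^{-1}$ labels a closed path based at $1$. It crosses two vertical edges, with first coordinates $\alpha^{m}\beta\alpha^{-m}$ and $1$. On these $\e_{m}$ takes the values $1$ and $0$, so $\e_{m}$ is essential.

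Finally, let $q=(g_{0},g_{0}')$. By (\ref{Lamp}), on a vertical edge with first coordinate $g$ the twist $\e_{m}^{q}$ equals
$$\lambda_{h(g_{0})+h(g)+m}(g_{0})+\lambda_{h(g)+m}(g).$$
Thus $\e_{m}^{q}=\e_{m}+d\theta_{\mu}$ with $\mu(j)=\lambda_{h(g_{0})+j+m}(g_{0})$. If $q\in Q_{m}$, then $\mu=0$.
\end{proof}

\section{Non-rigid Cayley graphs}\label{Sec3}

We first prove the criterion, and then verify its hypotheses for each of the groups in the introduction.

\subsection{Proof of Theorem \ref{ThB}}

\begin{proof}[\textbf{Proof of Theorem \ref{ThB}}]
In both parts $X$ is the Cayley graph of Section \ref{Sec1}. The graph $X$ and the constants $\kappa$, $L$ and $D$ are fixed before any twist is chosen, and it suffices to consider $R\geq\max\{L,D\}$.

\textit{Part 1.} Let $K<\pi(P)$ be finitely generated and not of type $\FP$. The cycles of length at most $n(R)$ span a proper subspace of the mod $2$ cycle space of its Cayley graph. Take a nonzero linear form on the cycle space that vanishes on this subspace, and extend it to all $1$-chains. Its values on edges, together with the value $0$ on the other components of $\Lambda$, define an essential $n(R)$-flat twist $\e$.

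By Lemma \ref{Local}, $X_{\e}$ is $R$-locally $X$. If $X$ covered it, then Lemma \ref{Cover} with $Y=Z=X_{\e}$ would contradict Proposition \ref{Different}.

\textit{Part 2.} Take $K$ and $U$ as in Section \ref{Sec2}, and $\e=\e_{m}$ with $m>n(R)$. By Lemmas \ref{Twists} and \ref{Local} and Proposition \ref{Different}, the graph $X_{\e}$ is $R$-locally $X$ and is not isomorphic to $X$. Consider the set of permutations
$$\mathcal{G}=\{\gamma\circ\Phi_{\theta}:\gamma\in\Gamma,\ \theta\text{ periodic}\}.$$
The periodic functions form a finite group invariant under translations. So the first two statements of Lemma \ref{Phi} show that $\mathcal{G}$ is a group containing $\Gamma$ with finite index.

Since $\Gamma$ is residually finite, it has a subgroup of finite index that lies in $\pi^{-1}(Q_{m})$ and has no nontrivial element of $d_{0}$-length at most $\kappa(2R+1)$. Let $N$ be the normal core of this subgroup in $\mathcal{G}$. Then $N$ is normal and of finite index in $\Gamma$. By (\ref{Transl}) and Lemma \ref{Twists}, it acts on $X_{\e}$ by automorphisms.

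For $\nu\in N\setminus\{1\}$ and $x\in\Gamma$ we have $x^{-1}\nu x\in N\setminus\{1\}$, so $x$ and $\nu x$ are at distance greater than $2R+1$ in $X_{\e}$. Hence $Y=N\backslash X_{\e}$ is a finite simple graph, and $X_{\e}\to Y$ is a covering that restricts to an isomorphism on each ball of radius $R$. Thus $Y$ is $R$-locally $X$, and by Lemma \ref{Cover} it is not covered by $X$.

It remains to prove that $Y$ is vertex-transitive. Let $\gamma\in\Gamma$ and $q=\pi(\gamma)$, and choose a periodic $\theta$ with $\e^{q}=\e+d\theta$. The composition
$$X_{\e}\xrightarrow{\ \Phi_{\theta}\ }X_{\e^{q}}\xrightarrow{\ \gamma\ }X_{\e}$$
is an automorphism sending $1$ to $\gamma$. It belongs to $\mathcal{G}$, so it normalises $N$ and descends to an automorphism of $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{ThA}}

We use the following results.
\begin{itemize}
\item (Rips \cite{Rips}.) Every finitely presented group $Q$ is the image of an epimorphism $\pi:H\to Q$, where $H$ has a finite $C'(1/6)$ presentation and $\ker\pi$ is generated by two of its generators. The relators can be taken of length greater than $6$ and not proper powers.
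\item A group with a finite $C'(1/6)$ presentation without proper powers is torsion-free and hyperbolic. If the relators have length greater than $6$, each generator is nontrivial. These facts follow from Greendlinger's lemma and the torsion theorem (see Chapter V in \cite{LS}).
\item Such a group acts properly and cocompactly on a CAT(0) cube complex (Wise \cite{Wise}). Hence it is virtually special, and in particular residually finite (Agol \cite{Agol}).
\end{itemize}

\begin{proof}[\textbf{Proof of Theorem \ref{ThA}}]
Apply the construction of Rips to $Q=F_{2}\times F_{2}$, and let $c$ be one of the two generators of $\ker\pi$. It has infinite order. Let $\Gamma$ be obtained from $H$ by adding generators $y_{1},\ldots,y_{4},z_{1},\ldots,z_{4}$ and the two relators
$$c^{-1}[y_{1},y_{2}][y_{3},y_{4}],\qquad c^{-1}[z_{1},z_{2}][z_{3},z_{4}].$$
Each has length $9$. The eighteen two-letter subwords of such a cyclic word and its inverse are all different, and each involves a generator that occurs in no other relator. So every new piece is a single letter, and the presentation of $\Gamma$ is again $C'(1/6)$ without proper powers. Therefore $\Gamma$ is torsion-free, hyperbolic and residually finite.

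We have $\Gamma=H*_{C}A$, where $C=\langle c\rangle$ and
$$A=\langle y_{1},\ldots,y_{4},z_{1},\ldots,z_{4}\mid [y_{1},y_{2}][y_{3},y_{4}]=[z_{1},z_{2}][z_{3},z_{4}]\rangle$$
is the fundamental group of the closed orientable surface of genus $4$. The automorphism $\sigma$ exchanging $y_{i}$ and $z_{i}$ fixes $C$ pointwise, and acts nontrivially on the abelianisation $\Z^{8}$ of $\AC$. Part 2 of Theorem \ref{ThB}, with $P=H$, gives a Cayley graph satisfying $(*)$.

Suppose $\Gamma$ is not one-ended. As it is torsion-free and not cyclic, Stallings' theorem \cite{Sta} makes it a nontrivial free product. So it acts on a tree with trivial edge stabilisers and no fixed vertex. A nontrivial finitely generated normal subgroup of a nontrivial free product has finite index (see \cite{Bau}); considering $\ker\pi$, we see that $H$ is freely indecomposable. So is the surface group $A$. Neither is cyclic, so by Kurosh's theorem each fixes a vertex. The two vertices coincide, since $c\neq 1$ fixes both. Then $\Gamma$ fixes a vertex, which is a contradiction.
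\end{proof}

\subsection{Proofs of Corollaries \ref{CorC} and \ref{CorD}}

\begin{proof}[\textbf{Proof of Corollary \ref{CorC}}]
Let $\Gamma$ be the right-angled Artin group of $\Delta$. It is finitely presented and linear (see \cite{HW}), hence residually finite. Take an induced $4$-cycle and a vertex $v$ that neither lies on it nor is adjacent to any of its vertices.

Let $H$ be generated by the vertices other than $v$, let $C$ be generated by the neighbours of $v$, and put $A=C\times\langle v\rangle$. Then $\Gamma=H*_{C}A$. Let $\sigma$ fix $C$ and invert $v$; it acts nontrivially on $\AC\cong\Z$.

The $4$-cycle generates a subgroup $P\cong F_{2}\times F_{2}$ of $H$. Killing the remaining generators gives a retraction $\pi:H\to P$, with $\pi(C)=1$ and $P\cap\ker\pi=1$. Part 2 of Theorem \ref{ThB} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{CorD}}]
Let $H$ be a torsion-free subgroup of finite index in $\mathrm{SL}_{4}(\Z)$. It is finitely presented, and by the results of \cite{ST1} recalled in the introduction all Cayley graphs of $H$ and of $\Z$ are LG-rigid.

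The group $H$ meets each factor of the block diagonal subgroup $\mathrm{SL}_{2}(\Z)\times\mathrm{SL}_{2}(\Z)$ in a subgroup of finite index. So it contains $F_{2}\times F_{2}$, and hence the group $K$ of Section \ref{Sec2}. By Lemma \ref{Twists}, $K$ is not of type $\FP$. Now apply part 1 of Theorem \ref{ThB} with $C=1$, $A=\Z$, $\sigma$ the inversion, $P=Q=H$ and $\pi$ the identity.
\end{proof}

\end{document}
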